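\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\bisc}{\mathsf{BiSC}}
\newcommand{\Nco}{N_{\mathrm{co}}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Learning and comparing mesh patterns]{The input needed for learning and comparing mesh patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algorithm BiSC (Magnusson and Ulfarsson 2012) infers mesh patterns from the short members of a set of permutations. Its output was known to be correct up to the length of the input. We determine when it is correct for all lengths. For patterns of length at most $m$, the input length that is necessary and sufficient, for BiSC or any other method, is $B(2^{m^2+m\log_2 m+O(m)})$, where $B$ is the busy beaver function. There is no computable bound even for the avoiders of one fixed pattern. We also prove that it is undecidable whether two mesh patterns have the same avoiders, even if they differ in a single cell, and that the length needed to tell two patterns apart is $B(m^2+m\log_2 m+O(m\log\log m))$.
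\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:in}

We identify a permutation $\pi=\pi_1\dotsm\pi_n$ with its set of points $(i,\pi_i)$. The vertical and horizontal lines through $k$ of the points cut the plane into \emph{columns} and \emph{rows}, both numbered $0,\dotsc,k$. Column $i$ and row $j$ meet in the \emph{cell} $(i,j)$. A \emph{mesh pattern}~\cite{BC} of length $k\geq 0$ is a pair $(p,R)$, where $p$ is a permutation of length $k$ and $R$ is a set of cells, which are called \emph{shaded}. An \emph{occurrence} of it in $\pi$ is a set of $k$ points, ordered as in $p$, whose shaded cells hold no point of $\pi$. We say that $\pi$ \emph{contains} the pattern if there is an occurrence, and that it \emph{avoids} the pattern otherwise. The permutations avoiding every pattern in $\cF$ form the set $\Av(\cF)$, and $\cF$ is a \emph{base} for this set. The members of a set $A$ of length at most $N$ form $A_{\leq N}$.

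Magnusson and Ulfarsson~\cite{MU} introduced the algorithm $\bisc$, which reads $A_{\leq N}$ and proposes a base for $A$ made of patterns of length at most $m$. By their main theorem \cite[Thm.~2.3]{MU}, which also appears in~\cite{U}, if $A$ has such a base then the proposal is correct for permutations of length at most $N$. For longer permutations they give a guarantee only when the base is classical, that is, unshaded. They observe that $N=m+1$ is often enough in practice, and give an example with $m=2$ where length $8$ is needed.

We show that the proposal is correct for all lengths exactly when $N$ reaches a threshold $N_A(m)$, and we determine how large this threshold can be. The answer involves the busy beaver function~\cite{R}, in the following form (see~\cite[Chapter~1]{SUV}). Fix a partial computable function $U$ from binary strings to non-negative integers that is \emph{optimal}: for every partial computable $g$ there is a constant $c$ such that each value $g(x)$ equals $U(y)$ for some $y$ with $|y|\leq|x|+c$. Put
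\[
B(t)=\max\{U(y): |y|\leq t\}\qquad\text{and}\qquad b(m)=m^2+m\log_2 m,
\]
with $\max\emptyset=0$. The function $B$ is non-decreasing and eventually exceeds every computable function. Our bounds are collected in Tab.~\ref{tab:results}. An expression such as $B(b(m)+O(m))$ denotes a quantity between $B(b(m)-cm)$ and $B(b(m)+cm)$, for some constant $c$ and all large $m$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
\toprule
Task & Length needed & Reference\\
\midrule
learning an arbitrary base & $B(2^{b(m)+O(m)})$ & Thm.~\ref{thm:main}\\
learning $\Av(Q)$, for a certain fixed $Q$ & $B(b(m)+O(m))$ & Thm.~\ref{thm:single}\\
telling two patterns apart & $B(b(m)+O(m\log\log m))$ & Thm.~\ref{thm:co}\\
\bottomrule
\end{tabular}
\end{center}
\caption{How long the permutations must be when the patterns have length at most $m$}
\label{tab:results}
\end{table}

The last line concerns the simplest question one can ask about a proposed base. Two patterns are \emph{coincident} if they have the same avoiders. Sufficient conditions are given by the Shading Lemma of Hilmarsson et al.~\cite{HJSVU} and its extension by Claesson, Tenner and Ulfarsson~\cite{CTU}. Tenner~\cite{T} characterized coincidence with a classical pattern, and Bean et al.~\cite{BGMU} used their Shading Algorithm to classify the patterns of length three. See~\cite{KQX} for recent work on boxed patterns. Theorem~\ref{thm:undec} shows that no such method can be complete: coincidence of two mesh patterns is undecidable, and so is their Wilf-equivalence.

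The closest earlier result we know of is due to Garrabrant and Pak~\cite{GP}. They showed that it is undecidable whether two finite \emph{sets} of classical patterns have the same number of avoiders modulo $2$ in every length. Our constructions depend on shading, and do not bear on their conjecture that single classical patterns are decidable. The patterns we construct are long, and we make no claims about small $m$.

Section~\ref{sec:finite} introduces the threshold. Section~\ref{sec:long} proves the first two lines of Tab.~\ref{tab:results}, and Section~\ref{sec:coinc} treats coincidence.

\section{Learning from a finite input}
\label{sec:finite}

Let $A$ be the set of West-$2$-stack-sortable permutations, with base $2341$ and $(3241,\{(1,4)\})$. No member of $A_{\leq4}$ contains the classical pattern $3241$, so $\bisc(A_{\leq 4},4)$ forbids it. The output is correct up to length $4$, but it wrongly excludes $35241$. We will see that this is the only way to fail: a pattern is allowed in $A$ but has not yet appeared in the input.

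Recall how $\bisc(X,m)$ is computed for a finite set $X$. For each permutation $p$ of length at most $m$ (including the empty one, as in~\cite{U}) the algorithm lists the minimal shadings $R$ such that $(p,R)$ occurs in no member of $X$. It then discards some patterns whose containment implies that of a shorter pattern on the list.

\begin{lemma}\label{lem:closure}
A permutation $\pi$ is in $\Av(\bisc(X,m))$ if and only if every pattern of length at most $m$ that occurs in $\pi$ also occurs in a member of $X$.
\end{lemma}

\begin{proof}
If $\pi$ contains $(p,R)$ then it contains $(p,R')$ for all $R'\subseteq R$. This proves the claim for the full list. By induction on the length, a permutation containing a discarded pattern also contains one that is kept.
\end{proof}

Let $N_A(m)$ be the least $N\geq0$ such that every pattern of length at most $m$ that occurs in a member of $A$ occurs in a member of $A_{\leq N}$. It is finite, because the number of these patterns is
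\[
M(m)=\sum_{k=0}^m k!\,2^{(k+1)^2}=2^{b(m)+O(m)}.
\]
Call $A$ \emph{$m$-based} if it has a base of patterns of length at most $m$. Let $N(m)$ be the maximum of $N_A(m)$ over the finitely many $m$-based sets.

\begin{proposition}\label{prop:threshold}
Let $A$ be $m$-based and let $A'=\Av(\bisc(A_{\leq N},m))$. Then $A_{\leq N}\subseteq A'\subseteq A$, and $A'=A$ if and only if $N\geq N_A(m)$. In particular, if $N<N(m)$ then two different $m$-based sets agree up to length $N$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:closure}. The first inclusion is immediate. The second holds since no pattern in the base occurs in a member of $A_{\leq N}$. The inclusion $A\subseteq A'$ is a restatement of $N\geq N_A(m)$. If it fails then $A$ and $A'$ are two sets as in the last claim.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $N(m)\leq B(2M(m)+O(1))$. For each fixed decidable set $A$ we have $N_A(m)\leq B(\log_2M(m)+O(1))$.
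\end{lemma}

\begin{proof}
Number all patterns in order of length. Given a finite set $\cF$ and a pattern $P$, we can search for the least length of a member of $\Av(\cF)$ containing $P$. This is a partial computable function of the pair. If all lengths are at most $m$, the pair is described by two indicator strings of $M(m)$ bits each. For a fixed decidable $A$ only the number of $P$ is needed.
\end{proof}

\section{Sets that require long inputs}
\label{sec:long}

We now show that Lemma~\ref{lem:upper} is essentially sharp. One family of patterns will force a permutation to record a halting computation, and another will supply the input of that computation.

\subsection{Colored permutations}
A \emph{colored permutation} is a finite sequence of points, read from left to right, each with a color from a fixed finite set. The points of each color are also linearly ordered by \emph{height}. Heights in different colors are never compared.

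A choice of points determines columns, which are common to all colors, and rows $0,1,\dotsc$ in each color separately. Row $0$ is the \emph{bottom} row, and it is the only row of a color in which no point was chosen. Each cell therefore has a color. Colored patterns and their occurrences are now defined as before. In a concatenation $\sigma\sigma'$ of colored permutations, $\sigma'$ lies to the right of $\sigma$, and above it in every color.

Suppose there are $g$ colors. We turn $\sigma$ into an ordinary permutation $\overline\sigma$ by stacking the colors in horizontal bands and putting in front $g-1$ increasing points that separate the bands. For a colored pattern $P$ we define $\overline P$ in the same way, and also shade its first $g-1$ columns.

\begin{lemma}\label{lem:colors}
A permutation contains $\overline P$ if and only if it equals $\overline\sigma$ for some $\sigma$ containing $P$.
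\end{lemma}

\begin{proof}
An occurrence of $\overline P$ must begin with the first $g-1$ points of the permutation. A permutation that begins with $g-1$ increasing points is $\overline\sigma$ for a unique $\sigma$. The remaining points and cells of $\overline P$ are those of $P$.
\end{proof}

\subsection{Patterns that check a computation}
The next lemma adapts the usual local description of the run of a Turing machine. The \emph{output} of a colored permutation is the ordinary permutation formed by its points of a distinguished color $0$.

\begin{lemma}\label{lem:machine}
Let $f$ be a partial computable function from non-empty permutations to non-negative integers. From a program for $f$ one can compute a finite set $\cF_f$ of colored patterns with the following properties.
\begin{enumerate}
\item If $\sigma$ avoids $\cF_f$ and its output $\tau$ is non-empty, then $f(\tau)$ is defined and $|\sigma|\geq f(\tau)$.
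\item If $f(\tau)$ is defined then $\tau$ is the output of some $\sigma$ avoiding $\cF_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic Turing machine with tape positions $1,2,\dotsc$, which starts on a blank in position $1$, followed by a binary input. It halts precisely when the input is the code of some $\tau$ in the domain of $f$. In that case it runs for more than $f(\tau)+1$ steps. Before halting it is in a special state exactly $|\tau|$ times, the $i$th time with its head in position $\tau_i$.

Write a configuration as a word, recording the state in the letter under the head. Pad the configurations with blanks and enclose them in a left and a right end marker, so that they have a common length $d$. Use primed letters for the first configuration. Their concatenation $s_1s_2\dotsm$ satisfies
\begin{equation}\label{eq:rule}
s_{x+d}=\delta(s_{x-1},s_x,s_{x+1})
\end{equation}
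for a fixed partial function $\delta$. This function copies end markers without reading their neighbors. It is undefined if $s_x$ carries a head that has halted or is about to step onto an end marker.

The colors are $0$, a color $\lambda$, and one color for each letter. We place six conditions on a non-empty colored permutation.
\begin{enumerate}
\item[(C1)] From left to right it splits into \emph{squares}. A square is a $\lambda$-point, then a letter, and then a point of color $0$ if and only if the letter carries the special state.
\end{enumerate}
Number the squares $1,\dotsc,n$ and let $s_x$ be the letter of square $x$. Write $x\uparrow y$ if the $\lambda$-point of square $y$ is the next one above that of square $x$.
\begin{enumerate}
\item[(C2)] The primed letters form a proper prefix $s_1\dotsm s_d$, which is a padded starting configuration. The first $d$ $\lambda$-points increase.
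\item[(C3)] We have $1\uparrow d+1$. If $x\uparrow y$ and $x<y<n$ then $x+1\uparrow y+1$.
\item[(C4)] If $x\uparrow y$ and $x<y$ then $s_y=\delta(s_{x-1},s_x,s_{x+1})$.
\item[(C5)] The letter $s_n$ carries the halting state.
\item[(C6)] Any two points of color $0$ compare in height as the $\lambda$-points of their squares do.
\end{enumerate}
Starting configurations can be recognized from their first letter, last letter and factors of length two. So if a condition fails while the earlier ones hold, the failure is witnessed by a bounded number of points with given colors and order, some of which are required to be first, last or adjacent, in position or in height. Such requirements are expressed by shading whole columns or rows. Let $\cF_f$ be the finite set of patterns obtained in this way.

Suppose $\sigma$ satisfies the conditions. By (C3) and induction, $x\uparrow x+d$ whenever $x+d\leq n$. Thus~\eqref{eq:rule} holds, and $s_1\dotsm s_n$ is a run of the machine, cut off at the halted head. Its input is the code of some $\tau$ in the domain of $f$, and $n\geq f(\tau)$. The $\lambda$-points belonging to one tape position are consecutive in height, and by (C2) these groups are ordered by position. Hence the output is $\tau$, by (C6).

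Conversely, take the run on the code of $\tau$, with enough padding and cut off at the halted head. Order the $\lambda$-points by tape position and then by time. There are at least two complete configurations, so $x\uparrow y$ and $x<y$ hold together exactly when $y=x+d$. Order the points of color $0$ according to (C6). All six conditions then hold.
\end{proof}

\subsection{Patterns that store an input}
Let $n\geq7$ be odd. A \emph{design} of order $n$ is a mesh pattern $(p,R)$ of length $n$ such that $p$ begins with $1,2$, ends with $n-1,n$, and never has $p_{i+1}=p_i-1$. Its shading must obey these rules.
\begin{enumerate}
\item[(D1)] Columns and rows $0$ and $n$ are shaded, except for the corners $(0,n)$ and $(n,0)$.
\item[(D2)] The cells immediately northwest and southeast of each point are shaded.
\item[(D3)] For $0<i<n$, the cell $(i,1)$ is shaded if and only if $i$ is even, and $(i,n-1)$ is shaded if and only if $i$ is odd.
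\item[(D4)] Exactly half of the remaining cells, rounded down, are shaded.
\end{enumerate}
The only cells governed by both (D2) and (D3) are $(2,1)$ and $(n-2,n-1)$, and there the rules agree. There are at least $(n-5)!$ choices for $p$: insert the middle values in increasing order, never directly before the previous one. Rule (D4) applies to $n^2-O(n)$ cells. We can therefore list the designs of order $n$ computably as $P_{n,1},\dotsc,P_{n,K(n)}$, where
\begin{equation}\label{eq:count}
K(n)=2^{b(n)+O(n)}.
\end{equation}

The \emph{record} of a design is the permutation obtained from $p$ by inserting a \emph{pair} in each unshaded cell other than the two corners. A pair consists of two decreasing points that are adjacent in both position and value. Pairs in the same row or column are ordered by any fixed computable rule. In a \emph{skew sum} of permutations each summand lies southeast of the previous one.

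\begin{lemma}\label{lem:design}
A skew sum of records of designs, of any orders, contains a design $P$ if and only if $P$ is one of those designs.
\end{lemma}

\begin{proof}
The record of $P$ contains $P$, and the other summands fall in the two unshaded corners.

Conversely, take an occurrence of $P=(p,R)$, of order $n$. Since $p$ begins with its minimum, the occurrence lies in one summand, say the record of $(p',R')$, of order $n'$. The cells $(0,0)$ and $(n,n)$ are shaded, so the occurrence uses the first and last points of $p'$. It cannot use both points of a pair, by the condition on $p$, or exactly one of them, by (D2). Hence it is a subset of $p'$.

Suppose it omits a point of $p'$. The two columns of $p'$ beside that point lie in one column $i$ of the occurrence, with $0<i<n$. By (D3), one of them has a pair in row $1$ of $p'$ and the other has a pair in row $n'-1$. These pairs lie in the cells $(i,1)$ and $(i,n-1)$ of the occurrence, one of which is shaded. This contradiction shows that $p=p'$. Now every cell holding a pair is unshaded in $P$, so $R\subseteq R'$, and (D4) gives $R=R'$.
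\end{proof}

We also regard a design as a colored pattern, with all its points and shading in color $0$. A colored permutation contains it exactly when its output does.

\begin{theorem}\label{thm:main}
If $N\geq N(m)$ then
\[
A=\Av(\bisc(A_{\leq N},m))
\]
for every $m$-based set $A$. If $N<N(m)$ then no method recovers every $m$-based set $A$ from $A_{\leq N}$. Furthermore,
\[
N(m)=B\bigl(2^{m^2+m\log_2m+O(m)}\bigr).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:threshold} and Lemma~\ref{lem:upper}, only the lower bound on $N(m)$ remains. For a binary string $y=y_1\dotsm y_k$ with $1\leq k\leq K(n)/2$, call the designs $P_{n,2i-y_i}$, $1\leq i\leq k$, \emph{selected}. Let $\tau_{n,y}$ be the skew sum of their records. By Lemma~\ref{lem:design} it determines $n$ and $y$. So $f(\tau_{n,y})=U(y)$ defines a partial computable function, which is undefined on all other permutations. Let $g$ be the number of colors of $\cF_f$.

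Let $m$ be large and let $n$ be the largest odd number with $n+g-1\leq m$. Choose $y$ as above with $U(y)=B(K(n)/2)$. Let $A$ have the base consisting of all $\overline Q$, where $Q$ is in $\cF_f$ or is an unselected design of order $n$. Then $A$ is $m$-based.

Let $P$ be the last selected design. By Lemmas~\ref{lem:colors}--\ref{lem:design}, some member of $A$ contains $\overline P$. Every such member is of the form $\overline\sigma$, where the output of $\sigma$ is some $\tau_{n',y'}$. This output contains $P$, so $n'=n$ and $|y'|\geq|y|$. It avoids the unselected designs, so $y'=y$. Hence $|\sigma|\geq U(y)$. We conclude that $N_A(m)\geq B(K(n)/2)$, and the bound follows from~\eqref{eq:count} because $n=m-O(1)$.
\end{proof}

\subsection{A base with one pattern}
We next merge several patterns into one. The idea is to surround the input with spare copies of the patterns, so that any one of them can be lined up with it. Miklau and Suciu~\cite{MS} use this idea for unions of tree patterns.

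Suppose that a stretch of columns in a large pattern holds a copy of the underlying permutation of a pattern $Q$. To \emph{impose} $Q$ there is to shade every cell in those columns that, relative to the copy, lies in a shaded cell of $Q$.

\begin{lemma}\label{lem:merge}
Let $Q_1,\dotsc,Q_r$ be patterns with colors in a set $\Gamma$. Using three more colors, one can find a pattern $Q$ and colored permutations $L$ and $L'$ with the following property. If $\sigma$ has colors in $\Gamma$, then $L\sigma L'$ contains $Q$ if and only if $\sigma$ contains some $Q_i$.
\end{lemma}

\begin{proof}
Let $q_i$ be the underlying permutation of $Q_i$, and let $\beta,\mu,\nu$ denote single points of three new colors. The underlying permutation of $Q$ is $D=(\beta q_1\beta)\dotsm(\beta q_r\beta)$, and we call its $r$ factors \emph{brackets}. Inside the $i$th bracket impose $Q_i$ and shade the color $\nu$. Outside the brackets shade the color $\mu$. Put $L=D\nu\beta\mu$ and $L'=\beta\nu D$.

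If $\sigma$ contains $Q_i$, use that occurrence and the two middle $\beta$'s as the $i$th bracket. Take the earlier brackets from the first $D$ and the later ones from the second. Conversely, in any occurrence of $Q$ the point $\mu$ is inside some bracket, say the $i$th. This bracket holds no $\nu$, so its ends are the two middle $\beta$'s. Therefore $\sigma$ contains $Q_i$.
\end{proof}

Let $y^{(1)},y^{(2)},\dotsc$ be the binary strings in order of length. The first $K(n)$ of them include all those of length at most $\log_2K(n)-1$.

\begin{theorem}\label{thm:single}
There is a set $A$, with a base consisting of one mesh pattern, such that
\[
N_A(m)=B\bigl(m^2+m\log_2m+O(m)\bigr).
\]
The upper bound holds for every decidable set $A$.
\end{theorem}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}. Let $f$ send the record of $P_{n,i}$ to $U(y^{(i)})$ and be undefined elsewhere. Apply Lemma~\ref{lem:merge} to $\cF_f$ and put $A=\Av(\overline Q)$.

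For a design $P=(p,R)$, let $P^+$ be the following pattern on $LpL'$. Impose $P$ between $L$ and $L'$. Also shade all cells except those that have a color in $\Gamma$ and lie between $L$ and $L'$ in both position and height. The colored permutations containing $P^+$ are exactly the $L\sigma L'$ where $\sigma$ has colors in $\Gamma$ and contains $P$.

Suppose that $P=P_{n,i}$ and that $U(y^{(i)})$ is defined. By Lemmas~\ref{lem:colors}--\ref{lem:design}, some member of $A$ contains $\overline{P^+}$, and each such member has length at least $U(y^{(i)})$. The pattern $\overline{P^+}$ has length $n+O(1)$. So $N_A(m)\geq B(\log_2K(n)-1)$ for some $n=m-O(1)$, and we finish with~\eqref{eq:count}.
\end{proof}

\section{Coincidence of two patterns}
\label{sec:coinc}

In the last proof the spare copies in $L$ and $L'$ were supplied by the longer pattern $P^+$. This is not possible for coincidence, since coincident patterns have the same underlying permutation. Suppose that $S'$ is obtained from $S$ by shading one more cell. In a permutation that contains $S$ and avoids $S'$, all we have to begin with is one extra point, in that cell.

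We will let this point force a second one, the second a third, and so on, until there are enough to make the spare copies. As in the Shading Lemma~\cite{HJSVU}, each step tries to replace points of the occurrence by points found in its cells.

\subsection{Loose patterns}
A forced point may come with unwanted neighbors, so we need patterns that ignore them. A cell \emph{touches} a point of its own color if the point is one of its corners. A pattern is \emph{loose} if no shaded cell touches a point.

Take three new colors $\mathsf a,\mathsf b,\mathsf c$. Let $\widehat\sigma$ be obtained from $\sigma$ by replacing each point $x$ with $\mathsf a\,x\,\mathsf b\,\mathsf c$, each new color being increasing.

\begin{lemma}\label{lem:loose}
From a finite set $\cF$ of colored patterns one can compute a finite set of loose patterns whose avoiders are the $\widehat\sigma$ with $\sigma\in\Av(\cF)$.
\end{lemma}

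\begin{proof}
Give the points types modulo $4$. The colors $\mathsf a$, $\mathsf b$, $\mathsf c$ have types $0$, $2$, $3$, and the original colors have type $1$. Forbid the following:
\begin{itemize}
\item two decreasing points of the same new color;
\item a point of type $t$ and a later point not of type $t+1$, with no point of type $t+1$ between them;
\item a point not of color $\mathsf a$ with no $\mathsf a$ before it;
\item a point not of color $\mathsf c$ with no $\mathsf c$ after it.
\end{itemize}
These patterns are loose, as none has a point in a color that it shades. Their avoiders are the permutations $\widehat\sigma$.

In each pattern of $\cF$ now replace every point $x$ with $\mathsf a\,x\,\mathsf b$, the new colors being increasing. In the two columns beside $x$ shade the color $\mathsf c$ and nothing else. Keep the original shading in the other columns. The new pattern is loose. In $\widehat\sigma$ the shading of $\mathsf c$ forces each triple $\mathsf a\,x\,\mathsf b$ to be consecutive. So the occurrences in $\widehat\sigma$ correspond to the occurrences of the original pattern in $\sigma$.
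\end{proof}

\subsection{Constructing the two patterns}
The rest of the work is to prove the following.

\begin{proposition}\label{prop:pair}
Let $Q_1,\dotsc,Q_r$ be loose patterns, and $Q_{r+1}$ any pattern, with colors in $\Gamma$. One can compute ordinary mesh patterns $S$ and $S'$, where $S'$ is $S$ with one more cell shaded, such that:
\begin{enumerate}
\item If $\pi$ contains $S$ and avoids $S'$, then some $\sigma$ with colors in $\Gamma$ and $|\sigma|\leq|\pi|$ avoids $Q_1,\dotsc,Q_{r+1}$.
\item If some $\sigma$ with colors in $\Gamma$ avoids $Q_1,\dotsc,Q_{r+1}$, then some $\pi$ contains $S$ and avoids $S'$.
\end{enumerate}
The length of $S$ is $|Q_{r+1}|+e$, where $e$ is computable from $\Gamma$ and $Q_1,\dotsc,Q_r$.
\end{proposition}

By Lemma~\ref{lem:colors} it suffices to construct colored patterns. The number of colors will not depend on $Q_{r+1}$.

\subsubsection*{The points to be forced}
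Let $q_j$ be the underlying permutation of $Q_j$. Let $F$ consist of one point of each color in $\Gamma$, and let $\beta$ be a point of a new color. A \emph{bracket} is now a concatenation $[\sigma]=F\beta\sigma\beta$, and its \emph{inside} consists of the columns between its two $\beta$'s. Put
\[
D=[q_1]\dotsm[q_r]\qquad\text{and}\qquad h=D\,[\ ]\,D.
\]
For each point of $h$ take a \emph{guard} of the same color, immediately below it in height. Place the guards to the right of $h$, in decreasing order within each color. Directly before each guard put a point with a new color of its own.

Name the points of the result $a_n,\dotsc,a_1$ from left to right, so that $n\geq2$, and call their colors \emph{main} colors. The \emph{range} of $a_j$ is the set of heights, in its color, that are not separated from $a_j$ by any of $a_1,\dotsc,a_{j-1}$. By construction:
\begin{enumerate}
\item[(W1)] The rightmost point of each main color is its lowest point.
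\item[(W2)] The range of a point of $h$ contains no other point of $h$, and $a_{j+1}$ is never in the range of $a_j$.
\end{enumerate}

\subsubsection*{The underlying permutation}
Take new colors $v_1,\dotsc,v_{n+1}$. The underlying permutation of $S$ is the concatenation of the \emph{blocks}
\begin{align*}
T_0&=v_1,\\
T_\ell&=v_{\ell+1}\,v_\ell\,a_{\ell-1}\,v_{\ell-1}\dotsm a_1\,v_1\qquad(1\leq\ell\leq n),\\
T_{n+1}&=v_{n+1}\,a_n\,v_n\dotsm a_1\,v_1,\\
T_{n+2}&=D\,[q_{r+1}].
\end{align*}
Within a block, the copies of the $a_j$ have the same relative heights as the originals. The \emph{inside} of a block consists of the columns between its first and last points. Name the points of $T_0\dotsm T_{n+1}$ as $p_0,\dotsc,p_k$, so that column $i$ is immediately left of $p_i$.

For $1\leq\ell\leq n+1$ and $1\leq j\leq\min(\ell,n)$, the \emph{zone} $Z_{\ell,j}$ consists of the cells, in the color of $a_j$, that
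\begin{itemize}
\item lie between the points $v_{j+1}$ and $v_j$ of $T_\ell$,
\item compare with the points $a_1,\dotsc,a_{j-1}$ of $T_\ell$ as $a_j$ does, and
\item lie below all later blocks.
\end{itemize}
By (W1), the zone $Z_{\ell,\ell}$ is a single cell. It is the place where $a_\ell$ is missing from $T_\ell$.

The block $T_{n+1}$ holds a copy of $h$, whose empty bracket we call \emph{central}. The \emph{hole} consists of the cells with colors in $\Gamma$ that are inside the central bracket, above its $F$, and below the second $D$ and $T_{n+2}$.

\subsubsection*{Marked cells}
Let $c$ be the cell in column $0$ and the bottom row of color $v_1$. In each column $i$ with $0\leq i<k$ we mark one cell $c_i$.
\begin{itemize}
\item If the column is directly before $T_\ell$, with $0\leq\ell<n$, then $c_i$ is in the bottom row of color $v_{\ell+2}$.
\item If it is between the first two points of $T_\ell$, with $1\leq\ell\leq n$, then $c_i=Z_{\ell,\ell}$.
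\item Otherwise $c_i$ has a new color of its own, in which $S$ has no points.
\end{itemize}
Cells of the first two kinds are \emph{supply cells}.

\subsubsection*{The shading}
Take one more color $\nu$, in which $S$ has no points. We shade $S$ as follows, leaving all other cells unshaded.
\begin{enumerate}
\item[(S1)] If the color of $c_i$ is not a main color, its bottom row is shaded in columns $0,\dotsc,i-1$ and in column $i+1$.
\item[(S2)] Left of $p_k$ the main colors are shaded, except in the zones, the hole and the \emph{low} cells. A cell is low if it is inside a block that has points of its color, and is below all of these points.
\item[(S3)] Inside the $j$th bracket of $T_{n+2}$ we impose $Q_j$, but only in the rows above the $F$ of that bracket.
\item[(S4)] The color $\nu$ is shaded left of $T_{n+1}$, and inside every bracket of $T_{n+1}$ and $T_{n+2}$.
\item[(S5)] In color $v_1$, row $0$ is shaded except for $c$. Row $1$ is shaded right of $T_n$, except inside the central bracket. Row $2$ is shaded right of $T_{n+1}$, except inside the brackets of $T_{n+2}$.
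\end{enumerate}
The pattern $S'$ is obtained by also shading $c$. We note that
\begin{equation}\label{eq:block}
\text{the cell immediately right of $c_i$ is shaded.}
\end{equation}
This is part of (S1) unless $c_i=Z_{\ell,\ell}$. In that case the cell is inside no block if $\ell=1$. If $\ell\geq2$ it is not low, by (W1), and it is not in $Z_{\ell,\ell-1}$, by (W2). No other zone meets its column, so (S2) shades it.

\subsection{Shifting an occurrence}
Suppose that an occurrence of $S$ has a point $w$ in $c$ and a point $w_i$ in each supply cell $c_i$, with $w$ left of $w_0$. The \emph{target} of $p_0$ is $w$. For $\ell\leq n$, the target of a point of $T_{\ell+1}$ is the point of $T_\ell$ with the same name. If there is no such point, the target is the supply point directly before $T_\ell$ (for $v_{\ell+2}$) or inside $T_\ell$ (for $a_\ell$). Moving every point to its target changes the names as follows.
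\[
\begin{array}{l|ccccccccccccc}
\text{point}&w&w_0&p_0&w_1&p_1&w_2&p_2&w_3&p_3&w_4&p_4&p_5&p_6\\
\hline
\text{before}&&&v_1&&v_2&&v_1&&v_3&&v_2&a_1&v_1\\
\text{after}&v_1&v_2&v_1&v_3&v_2&a_1&v_1&v_4&v_3&a_2&v_2&a_1&v_1
\end{array}
\]
The targets appear in the same left-to-right order as the points, and they skip no point of $T_0\dotsm T_n$. Since the target of $p_2$ is $p_0$, it follows that
\begin{equation}\label{eq:pass}
\text{for $1\leq j<k$, the target of $p_{j+1}$ is $p_{j-1}$ or lies left of it.}
\end{equation}
In particular, moving only $p_0,\dotsc,p_i$ uses no supply point $w_j$ with $j\geq i$.

Heights are also respected. A supply point of color $v_j$ is below every copy of $v_j$. A supply point inside $T_\ell$ lies below all later blocks, and by (W1) it is above the lowest point of its color in $T_\ell$, if there is one. So each moved block is a correct copy, and the blocks remain stacked in order, whether the later ones have moved or not.

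\begin{proof}[Proof of Proposition~\ref{prop:pair}(1)]
Fix an occurrence of $S$ in $\pi$. Since $\pi$ avoids $S'$, the cell $c$ is occupied. Let $w$ be its lowest point. Go through the supply cells from left to right, and let $w_i$ be the lowest point of $c_i$. For $i=0$ consider only the points right of $w$. There are two cases.

\emph{Partial shift.} Suppose the process fails at $c_i$, because there is no such point. Move $p_0,\dotsc,p_i$ to their targets. Here $p_i$ is $p_0$ or one of the first two points of some $T_\ell$ with $1\leq\ell\leq n$. So in each block either all points of main colors move or none do.

\emph{Full shift.} Suppose the process succeeds. Let $\sigma$ be formed by the points in the hole. If it avoids $Q_1,\dotsc,Q_{r+1}$ we are done, so suppose it contains $Q_s$. Put $i=k$ and move $p_0,\dotsc,p_k$ to their targets. This releases the old $T_{n+1}$, with its copy of $h$. Move bracket $s$ of $T_{n+2}$ to the central bracket together with the occurrence of $Q_s$. Move each bracket $j<s$ to its copy in the first $D$, and each bracket $j$ with $s<j\leq r$ to its copy in the second $D$. If $s\leq r$, leave bracket $r+1$ where it is.

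In both cases the new points form a copy of the underlying permutation of $S$. Call the other points of $\pi$ \emph{free}. We show that no free point is in a shaded cell of $S'$, which is a contradiction. No point has moved to the right, so the column number of a free point has not decreased.

\emph{Rule (S1).} Consider a free point that is now in the bottom row of the color of $c_j$. It was in that row before, either in column $j$ or in a column numbered at least $j+2$. Only the first possibility needs attention. If $j>i$, the point stays in column $j$. If $1\leq j<i$, it is now in a column numbered at least $j+2$, by~\eqref{eq:pass}. The case $j=i\geq1$ does not arise, since $c_i$ was empty. Finally let $j=0$. Points left of $w$ stay in column $0$. Points of $c_0$ right of $w$ do not exist if $i=0$. If $i>0$ they have left the bottom row, by the choice of $w_0$.

\emph{Rule (S2).} Suppose that $T_{\ell+1}$ has moved completely, where $1\leq \ell\leq n$. A free point of a main color inside the old $T_\ell$ is inside the new $T_{\ell+1}$. By the remarks on heights above, it is in a low cell if it was in one before, and it is in the new $Z_{\ell+1,j}$ if it was in $Z_{\ell,j}$. Left of $p_k$, the columns outside the blocks held no points of main colors. This settles the full shift, since all other free points of main colors are now right of $T_{n+1}$.

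Now take a partial shift with $p_i$ in $T_\ell$. If $\ell=0$ there is nothing to check. Otherwise the previous paragraph covers the old blocks before $T_{\ell-1}$. The free points of main colors inside the old $T_{\ell-1}$, including the released ones, have colors among those of $a_1,\dotsc,a_{\ell-1}$ and lie below $T_\ell$. They are now in low cells of $T_\ell$. A point that was in a low cell or zone of $T_\ell$ is still in one, since at most the first two points of $T_\ell$ have moved, and they moved left. The only possible exception is the zone $Z_{\ell,\ell}$ when the second point has moved, but then $Z_{\ell,\ell}=c_i$ was empty. Further right, the shading of the main colors depends only on points that have not moved.

\emph{Rule (S3).} Only brackets that have moved matter, so take the full shift. The points with colors in $\Gamma$ that are inside the central bracket and above its $F$ are those of $\sigma$. Hence bracket $s$ obeys the rule. Any other moved bracket is a copy of $[q_j]$ in $h$, with $j\leq r$. A free point with color in $\Gamma$, inside it and above its $F$, was in the zone of a point $x$ of $q_j$. No point of $h$ separates it from $x$ in position or, by (W2), in height. It therefore lies in a cell of $Q_j$ touching $x$, which is unshaded because $Q_j$ is loose.

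\emph{Rule (S4).} In a partial shift the points of color $\nu$ keep their columns. After the full shift they are right of $T_{n+1}$. They are outside the new brackets of $T_{n+2}$, since each of these has the ends of an old bracket of $T_{n+1}$ or $T_{n+2}$.

\emph{Rule (S5) and the cell $c$.} The point $w$ is the lowest of color $v_1$ in $\pi$. So row $0$, including $c$, is now empty. A partial shift does not move the last point of $T_n$. Free points right of it keep their columns and their row numbers do not decrease, which suffices. After the full shift, the points in row $1$ come from $c$, so they are not right of the new $T_n$. The points in row $2$ come from row $1$. Each is either left of the new $p_k$ or inside the new bracket $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}(2)]
Let $\sigma$ avoid $Q_1,\dotsc,Q_{r+1}$. Form $\pi$ by adding the following to the underlying permutation of $S$:
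\begin{itemize}
\item a copy of $\sigma$ in the hole;
\item a point $w$ in $c$ and a point $w_i$ in every marked cell $c_i$, with $w$ left of $w_0$;
\item two points of color $\nu$, directly before the first $\beta$ and directly after the second $\beta$ of the central bracket;
\item a point $\mu$ of color $v_1$, in row $1$ and inside the central bracket.
\end{itemize}
All of these are in unshaded cells, so $\pi$ contains $S$. Suppose it has an occurrence of $S'$, and let $p'_i$ be the point playing the role of $p_i$.

The occurrence has $n+2\geq4$ increasing points of color $v_1$, whereas an increasing sequence through $\mu$ has at most three points. So these points are chosen from $w$ and the $n+2$ original ones. Each copy of $v_1$ therefore stays in place or moves one step to the left. Since $c$ is shaded, $p'_0=w$, which is left of $w_0$.

We claim that if $p'_i$ is left of $w_i$, then $p'_{i+1}$ equals $w_i$ or is left of it. Otherwise $w_i$ is in column $i+1$ of the new occurrence. By~\eqref{eq:block}, we get a contradiction once we show that its row is unchanged.

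If the color of $w_i$ is not a main color, then $w_i$ is the lowest point of that color and remains in the bottom row. Otherwise $w_i$ is in $Z_{\ell,\ell}$, and we consider only the points of its color. Those left of $w_i$ are all below it, and both occurrences use the same number of them. Those right of $w_i$ and below it belong to $T_\ell$. The points of this color in the new copy of $T_\ell$ lie between $w_i$ and the last point of the old $T_\ell$, because that copy of $v_1$ has not moved right. The only points available there are those of the old $T_\ell$, so all of them are used. Hence both occurrences have the same number of points below $w_i$, and the claim follows.

Since $w_i$ is left of $p_i$ and of $w_{i+1}$, induction shows that $p'_i$ is left of $p_i$ for all $i\leq k$. Thus every copy of $v_1$ has moved one step. The point $\mu$ is now in row $2$ and right of the new $T_{n+1}$. By (S5) it is inside some bracket $s$ of the new $T_{n+2}$. By (S4) this bracket holds no point of color $\nu$, so its $\beta$'s are the central ones. Its $F$ lies to the left of them, and therefore below $\sigma$. Now (S3) shows that $\sigma$ contains $Q_s$, a contradiction.
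\end{proof}

\subsection{Undecidability and the length needed}
For a partial computable $f$, add to $\cF_f$ the pattern of length $0$ in which only the color $0$ is shaded. This forbids an empty output. Then apply Lemma~\ref{lem:loose}, and call the resulting set of loose patterns $\widehat\cF_f$. The outputs of its avoiders are exactly the permutations in the domain of $f$, and an avoider with output $\tau$ has length at least $f(\tau)$.

Recall that two patterns are \emph{Wilf-equivalent} if they have equally many avoiders of each length.

\begin{theorem}\label{thm:undec}
It is undecidable whether two mesh patterns are coincident, and whether they are Wilf-equivalent. This remains true for patterns that differ in the shading of one cell.
\end{theorem}

\begin{proof}
Given a Turing machine, let $f(1)=0$ if it halts, and leave $f$ undefined in all other cases. Apply Proposition~\ref{prop:pair} with $\{Q_1,\dotsc,Q_r\}=\widehat\cF_f$ and $Q_{r+1}=Q_1$. We always have $\Av(S)\subseteq\Av(S')$, and the inclusion is strict if and only if the machine halts. Because of this inclusion, $S$ and $S'$ are Wilf-equivalent exactly when they are coincident.
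\end{proof}

Let $\Nco(m)$ be the least $N$ such that any two patterns of length at most $m$ with the same avoiders up to length $N$ are coincident.

\begin{theorem}\label{thm:co}
We have
\[
\Nco(m)=B\bigl(m^2+m\log_2m+O(m\log\log m)\bigr).
\]
The lower bound holds already for patterns that differ in the shading of one cell.
\end{theorem}

\begin{proof}
Suppose we are told $m$ and the number of coincidence classes of patterns of length at most $m$. This takes $\log_2M(m)+O(m)$ bits. We can then find $\Nco(m)$ by increasing $N$ until there are that many different sets $\Av(P)_{\leq N}$. This proves the upper bound.

For the lower bound, define a partial computable function $f_z$ for each binary string $z$. Suppose that $U(z)$ is defined and that $\tau$ is the skew sum, in the listed order, of the records of all designs of order at most $U(z)$, with the single exception of $P_{n,i}$. Then put $f_z(\tau)=U(y^{(i)})$. This is well defined by Lemma~\ref{lem:design}. In all other cases $f_z$ is undefined. Let $e(z)$ be the number $e$ that Proposition~\ref{prop:pair} gives for $\widehat\cF_{f_z}$. It is computed from a program for $f_z$, so $E(j)=\max_{|z|\leq j}e(z)$ is a total computable function.

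Let $m$ be large and let $j$ be least with $B(j)\geq m$. Choose $z$ with $|z|\leq j$ and $U(z)\geq m$. Since $B$ eventually exceeds every computable function,
\[
m>B(j-1)\geq2^{2^{E(j)}},
\]
and so $e(z)\leq\log_2\log_2m$. Let $n$ be the largest odd number with $n+e(z)\leq m$. Choose $i\leq K(n)$ with $U(y^{(i)})=B(\log_2K(n)-1)$.

Apply Proposition~\ref{prop:pair} to $\widehat\cF_{f_z}$ and $Q_{r+1}=P_{n,i}$. The resulting patterns $S$ and $S'$ have length at most $m$. By Lemma~\ref{lem:design}, exactly one permutation in the domain of $f_z$ avoids $P_{n,i}$, and its value is $U(y^{(i)})$. So $Q_1,\dotsc,Q_{r+1}$ have a common avoider, and every common avoider has length at least $U(y^{(i)})$. Hence $S$ and $S'$ are not coincident, but no permutation shorter than $U(y^{(i)})$ tells them apart. Finally, \eqref{eq:count} gives $\log_2K(n)\geq b(m)-O(m\log\log m)$.
\end{proof}

\begin{thebibliography}{BGMU23}

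\bibitem[BC11]{BC}
P.~Br\"and\'en and A.~Claesson.
Mesh patterns and the expansion of permutation statistics as sums of permutation patterns.
\emph{Electron. J. Combin.}, 18(2):Paper 5, 2011.

\bibitem[BGMU19]{BGMU}
C.~Bean, B.~Gudmundsson, T.~K.~Magnusson and H.~Ulfarsson.
Algorithmic coincidence classification of mesh patterns.
arXiv:1910.08127, 2019.

\bibitem[CTU15]{CTU}
A.~Claesson, B.~E.~Tenner and H.~Ulfarsson.
Coincidence among families of mesh patterns.
\emph{Australas. J. Combin.}, 63(1):88--106, 2015.

\bibitem[GP15]{GP}
S.~Garrabrant and I.~Pak.
Pattern avoidance is not P-recursive.
arXiv:1505.06508, 2015.

\bibitem[HJS$^+$14]{HJSVU}
\'I.~Hilmarsson, I.~J\'onsd\'ottir, S.~Sigurdard\'ottir, L.~Vidarsd\'ottir and H.~Ulfarsson.
Wilf-classification of mesh patterns of short length.
arXiv:1409.3165, 2014.

\bibitem[KQX26]{KQX}
S.~Kitaev, D.~Qiu and C.~Xu.
Coincidences and growth of boxed mesh patterns.
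arXiv:2609.13764, 2026.

\bibitem[MS04]{MS}
G.~Miklau and D.~Suciu.
Containment and equivalence for a fragment of XPath.
\emph{J. ACM}, 51(1):2--45, 2004.

\bibitem[MU12]{MU}
H.~Magnusson and H.~Ulfarsson.
Algorithms for discovering and proving theorems about permutation patterns.
arXiv:1211.7110, 2012.

\bibitem[Rad62]{R}
T.~Rad\'o.
On non-computable functions.
\emph{Bell System Tech. J.}, 41:877--884, 1962.

\bibitem[SUV17]{SUV}
A.~Shen, V.~A.~Uspensky and N.~Vereshchagin.
\emph{Kolmogorov Complexity and Algorithmic Randomness}.
American Mathematical Society, 2017.

\bibitem[Ten13]{T}
B.~E.~Tenner.
Mesh patterns with superfluous mesh.
arXiv:1302.1883, 2013.

\bibitem[Ulf24]{U}
H.~Ulfarsson.
BiSC: An algorithm for discovering generalized permutation patterns.
arXiv:2411.17778, 2024.

\end{thebibliography}

\end{document}
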